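\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pt}{\mathcal{P}_2(\mathbb{R}^d)}
\newcommand{\Wt}{\mathcal{W}_2}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vs}{\vec{\mathbf{s}}}
\newcommand{\vt}{\vec{\mathbf{t}}}

\begin{document}

\title{A short proof of the existence of entrance measures for time-inhomogeneous McKean-Vlasov stochastic differential equations}
\author{Claude}
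\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Qu and Zhao proved that a time-inhomogeneous McKean-Vlasov SDE which is dissipative on average has an entrance measure. We give a short proof of their theorem. One moment inequality shows that the flow of laws maps an explicit family of compact sets into itself, and the entrance measure is then a point in a decreasing intersection of compact sets. The proof uses no ergodic theory and no fixed point theorem. It allows degenerate noise, needs a weaker dissipation condition and bounds all moments. Their result on periodic and asymptotic quasi-periodic measures follows quickly. An example shows that their result on invariant measures of the lifted semigroup does not hold as stated.
\end{abstract}

\tableofcontents

\section{Introduction}

In a large system of particles with mean-field interaction, propagation of chaos reduces the study of the whole system to that of one typical particle, driven by its own law (Sznitman \cite{Sznitman}). If the interaction or the external force changes with time, this particle solves
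\begin{equation}\label{MV}
\begin{cases}
\dd X_t=b(t,X_t,\Law(X_t))\dd t+\sigma(t,X_t,\Law(X_t))\dd W_t, \quad t\geq s,\\
X_s=\xi,
\end{cases}
\end{equation}
where $\Law(X_t)$ is the law of $X_t$. The map $P^*(t,s)$ which sends $\Law(X_s)$ to $\Law(X_t)$ is nonlinear. Statistical equilibrium is described by an entrance measure, that is, a curve of laws $(\mu_t)_{t\in\R}$ with $P^*(t,s)\mu_s=\mu_t$ whenever $t\geq s$.

For time-independent coefficients one looks for invariant measures, of which there may be several (Dawson \cite{Dawson}). A common method is to freeze the law in the coefficients, take the invariant measure of the resulting classical SDE, and apply a fixed point theorem; see Bao-Scheutzow-Yuan \cite{BSY} and Zhang \cite{Zhang}.

Feng-Qu-Zhao \cite[Theorem 2.1]{FQZ} carried this method over to \eqref{MV}, under a condition which lets the system expand on infinitely many time intervals. They freeze a whole curve of laws and obtain a unique entrance measure of the frozen SDE from the Harris-type theory of \cite{FQZ23}. They then prove that the resulting map on curves has relatively compact range and closed graph, using tightness on path space, Skorokhod's representation and convergence of stochastic integrals. Kakutani's theorem completes their proof. We know of no other proof of this theorem.

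The purpose of this paper is to show that all these steps can be avoided by working with $P^*(t,s)$ itself. Let $\vartheta_t$ be the bound on the second moment used in \cite{FQZ}. The one observation needed is that the constraints
\[
\|\mu_t\|_p^2\leq (p-1)\vartheta_t, \qquad p\geq 2,
\]
are preserved by the nonlinear flow. At each time they define a compact subset of the Wasserstein space, and a continuous flow which preserves a family of nonempty compact sets has an entire trajectory inside it. The only result on McKean-Vlasov equations that we quote is the well-posedness theorem of Wang \cite{Wang}, which is also needed in \cite{FQZ} to define $P^*$.

The compactness principle is not new. It is standard in the theory of pullback attractors (Carvalho-Langa-Robinson \cite{CLR}), and tightness arguments give entrance measures of classical SDEs in Da Prato-R\"ockner \cite{DPR} and Kunze-Lorenzi-Lunardi \cite{KLL}. The closest earlier work is that of Shi-Shen-Lu-Wang \cite{SSLW}, who replaced fixed point arguments by pullback attractors of laws for McKean-Vlasov reaction-diffusion equations, using second and fourth moment estimates; see also Chen-Cheng-Liu \cite{CCL}. Those papers treat other equations, with a constant rate of dissipation, and do not contain the theorem of \cite{FQZ}. What is added here is the explicit invariant family of compact sets. It requires no rate of dissipation, and it removes the need for absorbing sets and asymptotic compactness.

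The same sets give the periodic and asymptotic quasi-periodic measures of \cite[Theorem 2.3]{FQZ}. In the periodic case we apply Schauder's theorem to the period map, as Sun-Wong \cite{SW} do under other hypotheses. The invariant measure of the lifted semigroup in \cite[Theorem 2.2]{FQZ} cannot be recovered, because it need not exist. The non-uniqueness criterion \cite[Theorem 2.4]{FQZ} is not treated here.

Section 2 contains the assumptions and the statements. Section 3 is the complete proof of the main theorem. Section 4 deals with quasi-periodic coefficients and is not used in Section 3. The standard theorems that we quote are stated in Appendix A.

\section{Assumptions and main results}

For a probability measure $\mu$ on $\R^d$ write $\|\mu\|_p=(\int|x|^p\mu(\dd x))^{1/p}$. The space $\Pt=\{\mu:\|\mu\|_2<\infty\}$ carries the Wasserstein distance $\Wt$, where $\Wt(\mu,\nu)^2$ is the infimum of $\E|\xi-\eta|^2$ over all couplings $(\xi,\eta)$ of $\mu$ and $\nu$. For a matrix, $\|\sigma\|^2=\mathrm{Tr}(\sigma\sigma^\top)$.

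In \eqref{MV}, $W$ is a two-sided $m$-dimensional Brownian motion, $\mathcal{F}_t$ is the completed $\sigma$-algebra generated by its increments before time $t$, and $\xi\in L^2(\mathcal{F}_s)$. The coefficients $b$ and $\sigma$ are continuous on $\R\times\R^d\times\Pt$, with values in $\R^d$ and $\R^{d\times m}$.

\begin{condition}\label{A1}
There are $c_\sigma,L>0$ and $\kappa\geq1$ such that, for all $t\in\R$, $x,y\in\R^d$ and $\mu,\nu\in\Pt$,
\begin{gather}
\langle\sigma\sigma^\top(t,x,\mu)y,y\rangle\leq c_\sigma|y|^2,\qquad
\|\sigma(t,x,\mu)-\sigma(t,y,\nu)\|\leq L\bigl(|x-y|+\Wt(\mu,\nu)\bigr),\label{sig}\\
\langle x-y,b(t,x,\mu)-b(t,y,\nu)\rangle\leq L\bigl(|x-y|^2+|x-y|\Wt(\mu,\nu)\bigr),\label{mon}\\
|b(t,x,\mu)|\leq L(1+|x|^\kappa+\|\mu\|_2^\kappa).\label{growth}
\end{gather}
\end{condition}

In particular $\|\sigma\|^2\leq dc_\sigma$. By Theorem \ref{Twp}, equation \eqref{MV} is well posed, and $P^*(t,s)\Law(\xi):=\Law(X_t)$ defines a map from $\Pt$ to itself. Uniqueness gives $P^*(t,r)P^*(r,s)=P^*(t,s)$ for $s\leq r\leq t$.

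\begin{definition}
An entrance measure of \eqref{MV} is a map $\mu:\R\to\Pt$ such that $P^*(t,s)\mu_s=\mu_t$ whenever $t\geq s$.
\end{definition}

\begin{condition}\label{A2}
There are bounded measurable functions $\alpha,\beta,\gamma$ on $\R$ such that
\begin{equation}\label{coer}
\langle x,b(t,x,\mu)\rangle\leq\alpha_t|x|^2+\beta_t\|\mu\|_2^2+\gamma_t
\end{equation}
for all $t,x,\mu$, and such that $\vartheta_0<\infty$, where
\[
\vartheta_t:=\int_{-\infty}^t e^{2\int_u^t\lambda_r\dd r}q_u\,\dd u,\qquad
\lambda:=\alpha+\beta,\qquad q:=2\gamma+dc_\sigma .
\]
\end{condition}

Taking $x=0$ and $\mu=\delta_y$ in \eqref{coer}, with $y$ arbitrary, shows that $\beta,\gamma\geq0$. Splitting the integral at $s\leq t$ gives
\begin{equation}\label{theta}
\vartheta_t=e^{2\int_s^t\lambda_r\dd r}\vartheta_s+\int_s^te^{2\int_u^t\lambda_r\dd r}q_u\,\dd u .
\end{equation}
So $\vartheta$ is finite at all times as soon as it is finite at one time.

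Here is the main theorem.

\begin{theorem}\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, equation \eqref{MV} has an entrance measure $\mu\in C(\R;\Pt)$ such that
\begin{equation}\label{bound}
\|\mu_t\|_p^2\leq(p-1)\vartheta_t\qquad\text{for all } t\in\R \text{ and } p\geq2 .
\end{equation}
\end{theorem}

\begin{remark}\label{R1}
Theorem \ref{T1} contains \cite[Theorem 2.1]{FQZ}, whose conclusion is the case $p=2$. The hypotheses there are stronger in two ways. First, $\sigma\sigma^\top$ is uniformly positive definite. Second, instead of $\vartheta_0<\infty$, it is assumed that
\begin{equation}\label{avg}
\limsup_{T\to\infty}\frac1T\int_{-T}^0\lambda_r\,\dd r<0
\qquad\text{and}\qquad
\limsup_{t\to-\infty}\vartheta_t<\infty .
\end{equation}
The last inequality implies $\vartheta_0<\infty$, by \eqref{theta}.
\end{remark}

Next we consider quasi-periodic coefficients. Let $\tau_1,\dots,\tau_n>0$ have rationally independent reciprocals. Put $\T^n=\prod_i(\R/\tau_i\mathbb{Z})$ and $T_t\vs=(s_1+t,\dots,s_n+t)$ for $\vs\in\T^n$.

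\begin{condition}\label{A3}
Each of $g=b,\sigma,\alpha,\beta,\gamma$ has the form $g(t,\cdot)=\tilde g(T_t\vec0,\cdot)$, where $\tilde g$ is continuous and its first variable ranges over $\T^n$.
\end{condition}

\begin{definition}[\cite{FQZ}]
A curve $\mu:\R\to\Pt$ is quasi-periodic if $\mu_t=\tilde\mu_{T_t\vec0}$ for a weakly continuous family of probability measures $(\tilde\mu_{\vs})_{\vs\in\T^n}$. It is asymptotic quasi-periodic if it is the limit in $\Wt$, uniformly on bounded intervals, of a sequence of quasi-periodic curves.
\end{definition}

\begin{theorem}\label{T2}
Suppose that Assumptions \ref{A1}--\ref{A3} and the first inequality in \eqref{avg} hold. Then \eqref{MV} has an asymptotic quasi-periodic entrance measure $\mu$ with $\sup_t\|\mu_t\|_p<\infty$ for all $p\geq2$. If $n=1$, it can be chosen $\tau_1$-periodic.
\end{theorem}

This contains \cite[Theorem 2.3]{FQZ}, where it is also assumed that
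\begin{equation}\label{unif}
|\tilde b(\vt,x,\mu)-\tilde b(\vs,x,\mu)|^2+\|\tilde\sigma(\vt,x,\mu)-\tilde\sigma(\vs,x,\mu)\|^2\leq h(\vt,\vs)
\end{equation}
for a continuous function $h$ vanishing on the diagonal.

Finally, let $P^{\vs,*}(t,s)$ be the flow of laws for the coefficients $\tilde b(T_t\vs,\cdot)$ and $\tilde\sigma(T_t\vs,\cdot)$. Under the same hypotheses, \cite[Theorem 2.2]{FQZ} asserts that the lifted semigroup has an invariant measure on $\T^n\times\R^d$. Its disintegration would be a measurable family $(\tilde\mu_{\vs})_{\vs\in\T^n}$ in $\Pt$ with
\begin{equation}\label{graph}
P^{\vs,*}(t,0)\tilde\mu_{\vs}=\tilde\mu_{T_t\vs}\quad\text{for Lebesgue almost every }\vs,\text{ for each }t\geq0 .
\end{equation}

\begin{proposition}\label{P}
There is an equation with $d=m=n=2$ and $\sigma=I$ which satisfies Assumptions \ref{A1}--\ref{A3}, \eqref{avg} and \eqref{unif}, and for which no measurable family satisfies \eqref{graph}.
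\end{proposition}

\section{Existence of entrance measures: Proof of Theorem \ref{T1}}

Assumptions \ref{A1} and \ref{A2} are in force in this section. The first lemma is the usual stability estimate, as in \cite{Wang}.

\begin{lemma}\label{L1}
The map $P^*(t,s)$ is continuous on $\Pt$. For each $\nu\in\Pt$, the curve $t\mapsto P^*(t,s)\nu$ is continuous on $[s,\infty)$.
\end{lemma}

\begin{proof}
Let $\mu,\nu\in\Pt$. Since $\mathcal{F}_s$ is atomless, an optimal coupling of $\mu$ and $\nu$ can be realised by $\mathcal{F}_s$-measurable variables. Let $X$ and $Y$ be the solutions starting from them, and put $D_t=\E|X_t-Y_t|^2$. Then $\Wt(\Law(X_t),\Law(Y_t))^2\leq D_t$, so It\^o's formula with \eqref{sig} and \eqref{mon} gives
\[
D_t\leq\Wt(\mu,\nu)^2+4(L+L^2)\int_s^tD_r\,\dd r .
\]
By Gronwall's inequality, $P^*(t,s)$ is Lipschitz. The second claim follows by dominated convergence, because $Y$ has continuous paths and $\E\sup_{s\leq t\leq T}|Y_t|^2<\infty$.
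\end{proof}

Now define
\[
K_t:=\bigl\{\nu\in\Pt:\ \|\nu\|_p^2\leq(p-1)\vartheta_t\ \text{ for all }p\geq2\bigr\}.
\]

\begin{lemma}\label{L2}
Each $K_t$ contains $\delta_0$ and is compact in $\Pt$. Moreover, $P^*(t,s)K_s\subset K_t$ for $t\geq s$.
\end{lemma}

\begin{proof}
Clearly $\delta_0\in K_t$. The set $K_t$ is tight, and it is weakly closed because moments are lower semicontinuous. So it is weakly compact. The constraint for $p=4$ gives $\int_{|x|\geq R}|x|^2\nu(\dd x)\leq9\vartheta_t^2/R^2$ for $\nu\in K_t$. By Theorem \ref{Tw}, the weak and $\Wt$ topologies therefore agree on $K_t$.

Let $X$ solve \eqref{MV} with $\Law(X_s)=\nu\in K_s$. Fix $p\geq2$ and put $M_t=\E|X_t|^p$. By Theorem \ref{Twp}, all moments of $X$ are locally bounded in time. Since $\sigma$ is bounded and $b$ grows polynomially, we may take expectations in It\^o's formula for $|X_t|^p$, and $M$ is absolutely continuous. The Hessian of $|x|^p$ has norm at most $p(p-1)|x|^{p-2}$. Hence, by \eqref{coer}, for almost every $t$,
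\[
M_t'\leq p\alpha_tM_t+p\Bigl(\beta_t\E|X_t|^2+\gamma_t+\frac{p-1}{2}dc_\sigma\Bigr)\E|X_t|^{p-2}.
\]
Jensen's inequality gives $\E|X_t|^2\leq M_t^{2/p}$ and $\E|X_t|^{p-2}\leq M_t^{1-2/p}$, where a zeroth power is read as $1$. As $\beta,\gamma\geq0$ and $p-1\geq1$, we obtain the closed inequality
\[
M_t'\leq p\lambda_tM_t+\frac p2(p-1)q_tM_t^{1-2/p}.
\]
Put $A_t=\int_s^t\lambda_r\dd r$ and $y_t=e^{-pA_t}M_t$. Then $y_t'\leq\frac p2(p-1)q_te^{-2A_t}y_t^{1-2/p}$, and so for every $\varepsilon>0$,
\[
\frac{\dd}{\dd t}(y_t+\varepsilon)^{2/p}\leq(p-1)q_te^{-2A_t}.
\]
Integrate over $[s,t]$, let $\varepsilon\to0$ and multiply by $e^{2A_t}$. This gives
\[
\|P^*(t,s)\nu\|_p^2\leq e^{2A_t}\|\nu\|_p^2+(p-1)\int_s^te^{2(A_t-A_u)}q_u\,\dd u .
\]
Since $\|\nu\|_p^2\leq(p-1)\vartheta_s$, the right-hand side is at most $(p-1)\vartheta_t$, by \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
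The product $K=\prod_{t\in\R}K_t$ is compact by Tychonoff's theorem. For $k\geq1$ set
\[
F_k:=\{\mu\in K:\ P^*(t,s)\mu_s=\mu_t\ \text{ for all }t\geq s\geq-k\}.
\]
These sets decrease, and they are closed by Lemma \ref{L1}. They are nonempty: by Lemma \ref{L2}, $F_k$ contains the curve equal to $\delta_0$ for $t<-k$ and to $P^*(t,-k)\delta_0$ for $t\geq-k$. Hence there is a point $\mu\in\bigcap_kF_k$. It is an entrance measure, and it satisfies \eqref{bound} because it lies in $K$. By Lemma \ref{L1}, $\mu_t=P^*(t,s)\mu_s$ is continuous on every half-line $[s,\infty)$, and thus on $\R$.
\end{proof}

\begin{remark}
Neither the hypothesis $\vartheta_0<\infty$ nor the bound $\|\mu_t\|_2^2\leq\vartheta_t$ can be improved in general. Take the scalar equation $\dd X_t=\alpha_tX_t\dd t+\dd W_t$, with $\beta=\gamma=0$ and $c_\sigma=1$. Any entrance measure satisfies $\|\mu_t\|_2^2\geq\int_s^te^{2\int_u^t\alpha_r\dd r}\dd u$ for all $s\leq t$, and so $\|\mu_t\|_2^2\geq\vartheta_t$. For $\alpha_t=-1/(1+|t|)$ we have $\vartheta_0=1$, so Theorem \ref{T1} applies although \eqref{avg} fails.
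\end{remark}

\section{Quasi-periodic coefficients: Proofs of Theorem \ref{T2} and Proposition \ref{P}}

\begin{proof}[Proof of Theorem \ref{T2}]
The flow $T_t$ is uniquely ergodic. So $\frac1T\int_{t-T}^t\lambda_r\dd r$ converges as $T\to\infty$, uniformly in $t$, to a constant $\bar\lambda$. By hypothesis $\bar\lambda<0$. Thus $\int_u^t\lambda_r\dd r\leq C+\bar\lambda(t-u)/2$ for some $C$ and all $u\leq t$, and $\vartheta$ is bounded. Hence every curve with $\mu_t\in K_t$ has bounded moments of all orders.

Let $n=1$ and $\tau=\tau_1$. Then $K_{t+\tau}=K_t$, and $P^*(t+\tau,s+\tau)=P^*(t,s)$ by weak uniqueness. The set $K_0$ is convex and compact in the locally convex space of finite signed measures with the weak topology, and on $K_0$ this topology is that of $\Wt$. By Lemmas \ref{L1} and \ref{L2} and Theorem \ref{Tst}, the map $P^*(\tau,0)$ has a fixed point $\nu\in K_0$. Put $\mu_t=P^*(t,-k\tau)\nu$ for any integer $k$ with $-k\tau\leq t$. This does not depend on $k$, and it defines a continuous $\tau$-periodic entrance measure with $\mu_t\in K_t$.

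Let $n\geq2$, and take $\mu$ from Theorem \ref{T1}. Since $\tau_1/\tau_2$ is irrational, $t\mapsto T_t\vec0$ is injective, so it maps $[-k,k]$ homeomorphically onto a closed subset of $\T^n$. Tietze's extension theorem gives a continuous map $r_k:\T^n\to[-k,k]$ with $r_k(T_t\vec0)=t$ for $|t|\leq k$. The curve $t\mapsto\mu_{r_k(T_t\vec0)}$ is quasi-periodic and equals $\mu$ on $[-k,k]$. Letting $k\to\infty$ shows that $\mu$ is asymptotic quasi-periodic.
\end{proof}

\begin{remark}
The last paragraph shows that for $n\geq2$ every continuous curve in $\Pt$ is asymptotic quasi-periodic.
\end{remark}

Proposition \ref{P} is an instance of the failure of topological fixed point theorems for random dynamical systems, found by Ochs-Oseledets \cite{OO}. The construction combines a classical small-divisor series (compare Furstenberg \cite{Furstenberg}) with a sign change on a double cover. The latter is modelled on the matrix cocycles which exchange two lines, as in Thieullen \cite{Thieullen}.

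\begin{proof}[Proof of Proposition \ref{P}]
Identify $\R^2$ with $\mathbb{C}$, and take $\tau_1=\pi$ and $\tau_2=\sqrt2\pi$. We work on the double cover $\T'=(\R/2\pi\mathbb{Z})\times(\R/\sqrt2\pi\mathbb{Z})$ of $\T^2$, with normalised Lebesgue measure $\Leb$. The flow $T_t$ is ergodic on $\T'$. Functions on $\T^2$ are the functions on $\T'$ which are invariant under $J(s_1,s_2)=(s_1+\pi,s_2)$.

\medskip\noindent\textbf{Step 1: a function which is not a coboundary.}
Write $\omega_j=(\sqrt2-1)^{6j}=k_j+l_j\sqrt2$ with integers $k_j,l_j$. Then $k_j^2-2l_j^2=1$, so $k_j$ is odd. Put
\[
\psi_j(\vs)=k_js_1+\sqrt2\,l_js_2,\qquad f=\sum_{j\geq1}10^{-j}\cos\psi_j .
\]
Then $f$ is continuous on $\T'$, $|f|\leq1/9$ and $f\circ J=-f$. We claim that no measurable function $u:\T'\to\R$ satisfies
\begin{equation}\label{cob}
u\circ T_t-u=\int_0^tf\circ T_r\,\dd r\quad\text{almost everywhere, for each }t\geq0 .
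\end{equation}
Let $c_j=10^{-j}/\omega_j$, so that $c_{j+1}>19c_j$, and take $t=\pi/\omega_j$. Since $\psi_i\circ T_r=\psi_i+\omega_ir$, the $j$-th term of $f$ contributes $-2c_j\sin\psi_j$ to the integral. The earlier terms contribute at most $2\sum_{i<j}c_i\leq c_j/9$ in absolute value, and the later terms at most $t\sum_{i>j}10^{-i}=\pi c_j/9$. So the integral has absolute value at least $c_j/2$ on the set $\{|\sin\psi_j|\geq1/2\}$, which has measure $2/3$. As $T_t$ preserves $\Leb$, \eqref{cob} would give $2/3\leq2\Leb\{|u|\geq c_j/4\}$. This is false for large $j$, and the claim follows.

\medskip\noindent\textbf{Step 2: the equation.}
Let $\Pi$ be the nearest-point projection of $\mathbb{C}$ onto the closed unit disc. Put
\[
B(\vs,z)=e^{\mathrm{i}s_1}\bigl(Y+f(\vs)(1-Y^2)\bigr),\qquad\text{where }Y=\mathrm{Re}\bigl(e^{-\mathrm{i}s_1}\Pi z\bigr)\in[-1,1].
\]
Under $J$, each of $e^{\mathrm{i}s_1}$, $Y$ and $f$ changes sign. So $B$ is a continuous function on $\T^2\times\mathbb{C}$. It is $2$-Lipschitz in $z$, and $|B|\leq|Y|+(1-Y^2)/2\leq1$. Take
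\[
\tilde b(\vs,x,\mu)=(\mathrm{i}-1)x+B\Bigl(\vs,\int z\,\mu(\dd z)\Bigr),\qquad\tilde\sigma=I .
\]
The mean is $1$-Lipschitz for $\Wt$, and $\langle x,\tilde b\rangle\leq-|x|^2+|x|\leq-\frac12|x|^2+\frac12$. Hence Assumptions \ref{A1}--\ref{A3} and \eqref{avg} hold, with $\alpha=-\frac12$, $\beta=0$ and $\gamma=\frac12$. Condition \eqref{unif} holds with $h(\vt,\vs)=\max_{|z|\leq1}|B(\vt,z)-B(\vs,z)|^2$.

\medskip\noindent\textbf{Step 3: the contradiction.}
Suppose that \eqref{graph} holds. Let $z(\vs)$ be the mean of $\tilde\mu_{\vs}$, viewed as a $J$-invariant function on $\T'$. The mean $z_t$ of $P^{\vs,*}(t,0)\tilde\mu_{\vs}$ solves
\[
\dot z_t=(\mathrm{i}-1)z_t+B(T_t\vs,z_t),\qquad z_0=z(\vs),
\]
and for each $t\geq0$ we have $z_t=z(T_t\vs)$ almost everywhere. Since $|B|\leq1$, variation of constants gives $|z_t|-1\leq e^{-t}(|z_0|-1)$. So for $\varepsilon>0$,
\[
\Leb\{|z|>1+\varepsilon\}\leq\Leb\{|z|>1+e^t\varepsilon\}\to0\qquad\text{as }t\to\infty .
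\]
Thus for almost every $\vs$ we have $|z_0|\leq1$, and then $\Pi z_t=z_t$ for all $t\geq0$. For such $\vs$, differentiating $y_t=\mathrm{Re}(e^{-\mathrm{i}(s_1+t)}z_t)$ gives
\begin{equation}\label{y}
\dot y_t=f(T_t\vs)(1-y_t^2).
\end{equation}
Put $y(\vs)=\mathrm{Re}(e^{-\mathrm{i}s_1}z(\vs))$. Then $|y|\leq1$ and $y_t=y(T_t\vs)$ almost everywhere, and $y\circ J=-y$. Since $1$ is an equilibrium of \eqref{y}, the set $\{y=1\}$ is invariant up to null sets, so it has measure $0$ or $1$. The map $J$ carries it onto the disjoint set $\{y=-1\}$, so both sets are null. Therefore $u=\operatorname{artanh}y$ is finite almost everywhere, and by \eqref{y} it satisfies \eqref{cob}. This contradicts Step 1.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 2.2]{FQZ} relies on the continuity of the lifted semigroup \cite[Proposition 4.1]{FQZ}. In Claim 1 of that proposition, a coupling of two measures on $\T^n\times\R^d$ is conditioned on both base points, and the result is taken to be a coupling of the two fibre measures. This need not be so, since the second base point can carry information about the first fibre coordinate.
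\end{remark}

\appendix
\section{Standard theorems}

\begin{theorem}[{\cite[Theorem 2.1(1)]{Wang}}]\label{Twp}
Under Assumption \ref{A1}, for every $s\in\R$ and $\xi\in L^2(\mathcal{F}_s)$, equation \eqref{MV} has a strong solution. Pathwise and weak uniqueness hold among solutions with locally bounded second moments. If $p\geq2$ and $\E|\xi|^p<\infty$, then $\E\sup_{s\leq t\leq T}|X_t|^p<\infty$ for all $T\geq s$.
\end{theorem}

This is the case $\theta=2$ of the cited theorem. It is written there for $m=d$ and $s\geq0$, and neither restriction plays a role. Its hypotheses are continuity of $b$, the Lipschitz condition in \eqref{sig}, condition \eqref{mon}, boundedness of $b$ on bounded sets, and linear growth of $b(t,0,\mu)$ in $\|\mu\|_2$. Only the last needs checking. In \eqref{mon} take $y=0$, $\nu=\delta_0$ and $x=\varepsilon e$ with $|e|=1$, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. Together with \eqref{growth}, this gives $|b(t,0,\mu)|\leq L(1+\|\mu\|_2)$.

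\begin{theorem}[{\cite[Theorems 4.1 and 6.9]{Villani}}]\label{Tw}
The infimum defining $\Wt$ is attained. For $\nu_k,\nu\in\Pt$, one has $\Wt(\nu_k,\nu)\to0$ if and only if $\nu_k\to\nu$ weakly and
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\int_{|x|\geq R}|x|^2\nu_k(\dd x)=0 .
\]
\end{theorem}

The next theorem is used only for the periodic case of Theorem \ref{T2}.

\begin{theorem}[Schauder-Tychonoff, see \cite{GD}]\label{Tst}
A continuous map from a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.
\end{theorem}

\end{document}
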